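\documentclass[a4paper,12pt]{amsart}
\usepackage{amsfonts,amsthm,amssymb,amsmath}
\usepackage[T1]{fontenc}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\K}{\mathbb K}
\newcommand{\Ex}{\mathbb E}
\newcommand{\Po}{\mathcal P}
\newcommand{\Li}{\mathcal L}
\newcommand{\Mu}{\mathcal M}
\newcommand{\Ts}{\mathcal T}
\newcommand{\W}{\mathcal W}
\newcommand{\G}{\mathcal G}

\begin{document}

\title[Coincidence for polynomials but not for bilinear forms]{Coincidence with the minimal kernel does not pass from polynomials to multilinear forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{46G25, 46B10, 46B28, 47H60}
\keywords{Homogeneous polynomials, multilinear forms, weak sequential continuity, polynomial reflexivity, minimal kernel}

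\begin{abstract}
We construct a reflexive Banach space $X$, real or complex, on which every continuous homogeneous polynomial is a norm limit of finite type polynomials, although the space of continuous bilinear forms on $X$ contains $\ell_\infty$. Hence the weak sequential continuity of all polynomials does not imply that of all multilinear forms. As applications, the square of a polynomially reflexive space need not be polynomially reflexive, and all the symmetric projective tensor powers of a space can be reflexive while its full tensor square contains $\ell_1$. The space has an unconditional finite dimensional decomposition and can be taken with a Schauder basis. It cannot have an unconditional basis.
\end{abstract}

\maketitle

\section*{Introduction}

Coincidence theorems tend to come in pairs, one for multilinear forms and one for homogeneous polynomials, and one would like to know whether the second member of the pair implies the first. The basic case is that of the ideal of all continuous mappings, whose minimal kernel consists of the approximable ones. When $E$ is reflexive and has the approximation property, coincidence with this kernel amounts to weak sequential continuity, and it is what makes the spaces $\Po(^dE)$ and $\Li(^dE)$ reflexive (see \cite{AAD,AF,Din,Fa}).

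Following Castillo, Garc\'ia and Gonzalo \cite{CGG}, call $E$ a \emph{$\Po$-space} if all continuous scalar polynomials on $E$ are weakly sequentially continuous, and an \emph{$\Mu$-space} if all continuous multilinear forms are. Every $\Mu$-space is a $\Po$-space. This article settles the converse problem:
\begin{center}
\emph{Is every $\Po$-space an $\Mu$-space?}
\end{center}
Since a $d$-linear form on $E$ is a polynomial on $E^d$, it is equivalent to ask whether the square of a $\Po$-space is always a $\Po$-space. For reflexive spaces with a basis, the problem asks whether the reflexivity of all the spaces $\Po(^dE)$ forces that of the spaces $\Li(^dE)$. To our knowledge these questions have remained open.

The standard examples of $\Po$-spaces, such as spaces with the Dunford--Pettis property and Tsirelson's original space \cite{AAD}, are $\Mu$-spaces. The answer is affirmative if $E$ is isomorphic to its square, and D\'iaz and Dineen \cite{DD} proved that $\Po(^dE)$ and $\Li(^dE)$ are then even isomorphic. Some differences are known in degree two. D\'iaz \cite{Dia} showed that $\Po(^2E)$ and $\Li(^2E)$ need not be isomorphic, and Leung \cite{Leu} found a space on which the symmetric operators into the dual are weakly compact but not all operators are. The closest work is \cite{CGG}. It contains a space $E$ without the Dunford--Pettis property such that $E$ and $E'$ are both $\Mu$-spaces. This does not decide the problem, because the duality is a polynomial on $E\times E'$, and so the product fails both properties. The difficulty is to keep one bad bilinear form while excluding bad polynomials \emph{of every degree}.

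Our main result, Theorem~\ref{main}, gives a negative answer. There is a reflexive space $X$ with an unconditional finite dimensional decomposition such that
\[
\Po(^dX)=\Po_{app}(^dX)\ \text{ for every } d,\qquad\text{but}\qquad \ell_\infty\hookrightarrow\Li(^2X).
\]

The proof of the coincidence resembles the scheme of Galicer and Villafa\~ne \cite{GV}, which builds on Lewis \cite{Lew} and Carando and Galicer \cite{CG}. They check the equality of an ideal with its minimal kernel on $c_0$, carry it to Asplund spaces through metric surjections, and then read off structural properties. Their theorem requires an extendible ideal, so it does not apply to the ideal of all polynomials. We build a metric surjection into the space. Theorem~\ref{transfer} shows that coincidence on a quotient of an asymptotically $c_0$ sum can be checked on finitely many summands at a time. Its proof uses an analogue of \cite[Proposition 2.3]{GV}.

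The summands are produced by a random walk that ends in the subspaces where the bilinear form vanishes. The walk hardly changes the mean value of any polynomial. To see this we combine Lindeberg's replacement method with the telescoping of traces invented by Enflo \cite{En}, in the probabilistic form due to Davie \cite{Da}. Presenting a reflexive space as a quotient of a sum of weakly compact pieces is an idea of Davis, Figiel, Johnson and Pe{\l}czy\'nski \cite{DFJP}.

Section~\ref{prelim} fixes the notation. Section~\ref{sums} contains the transfer theorem and Section~\ref{construction} the construction. In Section~\ref{appl} we derive consequences for tensor products, holomorphic functions and monomial bases, and we show that no example has an unconditional basis.

\section{Preliminaries}\label{prelim}

The scalar field $\K$ is $\mathbb R$ or $\mathbb C$, and $E'$ is the dual of the Banach space $E$. We write $\Li(^dE)$ and $\Po(^dE)$ for the spaces of continuous $d$-linear forms and continuous $d$-homogeneous scalar polynomials. The symmetric form associated with $P$ is $\check P$, and $\check P(x^{d-j},y^j)$ means that $x$ is repeated $d-j$ times and $y$ is repeated $j$ times. The closure of the finite type polynomials is $\Po_{app}(^dE)$. It is the minimal kernel of the ideal $\Po$ \cite{Fl}.

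A sequence $(x_i)$ is \emph{polynomially null} if $P(x_i)\to0$ for all $P\in\Po(^dE)$ and all $d\ge1$. By the binomial formula, $E$ is a $\Po$-space if and only if its weakly null sequences are polynomially null.

Suppose that $(X_n)$ is a finite dimensional decomposition (FDD). We write $x(n)$ for the $n$-th component of $x$, and $\pi_m$ for the projection onto the first $m$ components. A \emph{block sequence} is a sequence whose terms are supported in successive finite intervals. Zero terms are allowed. A set is \emph{solid} if it contains $(\alpha_nx(n))_n$ whenever it contains $x$ and $|\alpha_n|\le1$.

We denote by $\Ts$ Tsirelson's original space \cite{Ts,CS}. It is reflexive, its unit vectors form a normalized $1$-unconditional basis, and
\begin{equation}\label{tsirelson}
\|u_1+\dots+u_N\|_{\Ts}\le2\max_i\|u_i\|_{\Ts}
\end{equation}
whenever $u_1,\dots,u_N$ have successive supports contained in $[N,\infty)$.

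The next estimate is classical (compare \cite{Za}).

\begin{lemma}\label{diagonal}
If $A\in\Li(^dE)$ and $x_1,\dots,x_N\in E$, then
\[
\sum_{i=1}^N|A(x_i,\dots,x_i)|\le\|A\|\sup_{|\alpha_i|\le1}\Big\|\sum_{i=1}^N\alpha_ix_i\Big\|^d.
\]
\end{lemma}

\begin{proof}
For independent random signs $\varepsilon_i^j$, the sum $\sum_i\alpha_iA(x_i,\dots,x_i)$ is the expectation of
\[
A\Big(\sum_i\varepsilon^1_ix_i,\dots,\sum_i\varepsilon_i^{d-1}x_i,\sum_i\alpha_i\varepsilon_i^1\cdots\varepsilon_i^{d-1}x_i\Big).\qedhere
\]
\end{proof}

\section{Coincidence on quotients of Tsirelson sums}\label{sums}

We begin with the class of spaces in which the example will be found.

\begin{definition}\label{system}
Let $V=\bigoplus_{n\ge1}X_n$ be an algebraic direct sum of finite dimensional spaces. A \emph{generating system} is a sequence $(B_r)_{r\ge1}$ of solid, absolutely convex sets which span $V$ and have the following property. For each $n$, the set $\{x(n):x\in B_r\}$ is bounded in $X_n$ for all $r$, and it equals $\{0\}$ for all but finitely many $r$.
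\end{definition}

Given a generating system, put
\begin{equation}\label{norm}
\|x\|=\inf\Big\{\|(\lambda_r)_r\|_{\Ts}:\ x=\sum_r\lambda_rx_r,\ x_r\in B_r,\ \lambda_r\ge0\Big\},
\end{equation}
where the sums are finite. The maps $x\mapsto x(n)$ are continuous for this seminorm, so it is a norm. We call the completion $X$ of $V$ the space \emph{generated} by $(B_r)$. Each $B_r$ lies in its unit ball, and by solidity $(X_n)$ is a $1$-unconditional FDD of $X$.

Let $Z_r$ be the completion of the span of $B_r$ under the gauge of $B_r$. Formula \eqref{norm} says that summation extends to a metric surjection
\[
\varrho:\Big(\bigoplus_rZ_r\Big)_{\Ts}\twoheadrightarrow X.
\]
Our transfer theorem reads as follows.

\begin{theorem}\label{transfer}
Let $X$ be generated by $(B_r)$. Suppose that each $B_r$ is relatively weakly compact in $X$ and that, for each $R$, every block sequence in $B_1+\dots+B_R$ is polynomially null in $X$. Then $X$ is a reflexive $\Po$-space and
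\[
\lim_m\|P-P\circ\pi_m\|=0\qquad\text{for all }P\in\Po(^dX),\ d\ge1.
\]
In particular, $\Po(^dX)=\Po_{app}(^dX)$.
\end{theorem}

The proof rests on a lemma which plays the part that the vector-valued Littlewood--Bogdanowicz--Pe{\l}czy\'nski theorem has in \cite{GV}.

\begin{lemma}\label{tails}
Let $(y_i)$ be a polynomially null sequence in a Banach space $E$. Let $(t_i)\subset E$ satisfy $\|\sum_{i\in A}\alpha_it_i\|\le M$ whenever $|A|\le\min A$ and $|\alpha_i|\le1$. Then $(y_i+t_i)$ is polynomially null.
\end{lemma}

\begin{proof}
Take $P\in\Po(^dE)$ with $\|\check P\|\le1$. For $1\le j\le d$ put $P_m(x)=\check P(x^{d-j},t_m^j)$. It suffices to show that $P_i(y_i)\to0$ for each $j$. By Lemma~\ref{diagonal},
\[
\sum_{m\in A}|P_m(x)|\le M^j\|x\|^{d-j}\qquad\text{if }|A|\le\min A.
\]
Any $2N$ indices include $N$ which are larger than $N$. Hence the $2N$-th term of the decreasing rearrangement of $(|P_m(x)|)_m$ is at most $M^j\|x\|^{d-j}/N$, and therefore
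\[
\sum_m|P_m(x)|^2\le C\|x\|^{2(d-j)}.
\]
This settles the case $j=d$, in which the $P_m$ are constants.

If $j<d$, then $\sum_m\theta_mP_m^2$ is a continuous homogeneous polynomial of positive degree for every $\theta\in\ell_\infty$. As $(y_i)$ is polynomially null, the vectors $(P_m(y_i)^2)_m$ tend weakly to zero in $\ell_1$. By Schur's theorem they tend to zero in norm, and so $P_i(y_i)\to0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{transfer}]
Since $\Ts$ is reflexive, the bidual of $(\bigoplus Z_r)_{\Ts}$ is $(\bigoplus Z_r'')_{\Ts}$, and the finitely supported vectors are dense in it. The restriction of $\varrho$ to each $Z_r$ is weakly compact, so $\varrho''$ takes its values in $X$. Thus $\varrho$ is a weakly compact surjection and $X$ is reflexive.

We claim that every bounded block sequence $(x_i)$ is polynomially null. Otherwise we may assume that $\|x_i\|<1$ and $|P(x_i)|\ge\gamma>0$ for all $i$, where $P\in\Po(^dX)$ and $\|\check P\|\le1$. Write
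\[
x_i=\sum_r\lambda_{i,r}x_{i,r},\qquad x_{i,r}\in B_r,\qquad\|(\lambda_{i,r})_r\|_{\Ts}<1.
\]
By solidity we can take $x_{i,r}$ supported in the support of $x_i$. Along a subsequence, $\lambda_{i,r}\to\lambda_r$ for each $r$. The basis of $\Ts$ is boundedly complete, so $(\lambda_r)\in\Ts$.

Fix $0<\varepsilon<\gamma/d$ and choose $R$ with $\|(\lambda_r)_{r>R}\|_{\Ts}<\varepsilon$. Passing to a further subsequence, we find $R<R_1<R_2<\cdots$ such that
\[
\|(\lambda_{i,r})_{R<r\le R_i}\|_{\Ts}<\varepsilon,\qquad\lambda_{i,r}=0\ \text{ for }r>R_{i+1}.
\]
Split $x_i=y_i+u_i+t_i$ according to the ranges $r\le R$, $R<r\le R_i$ and $r>R_i$. Then $(y_i)$ is a block sequence in $B_1+\dots+B_R$, so it is polynomially null. By \eqref{tsirelson}, the sequence $(t_i)$ satisfies the hypothesis of Lemma~\ref{tails} with $M=2$. Hence $P(y_i+t_i)\to0$. Since $\|u_i\|<\varepsilon$ and $\|y_i+t_i\|\le1$, we obtain $\limsup|P(x_i)|\le d\varepsilon<\gamma$. This contradiction proves the claim.

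Every weakly null sequence has a subsequence which differs from a block sequence by a norm null sequence. So $X$ is a $\Po$-space.

Finally, suppose that $|P(x_i)-P(\pi_{m_i}x_i)|\ge\gamma>0$ with $\|x_i\|\le1$ and $m_i\to\infty$. We may assume that $x_i\to x$ weakly. The bounded sequence $(\pi_{m_i}x_i)$ converges to $x$ in each component, hence weakly, by reflexivity. Both $P(x_i)$ and $P(\pi_{m_i}x_i)$ then tend to $P(x)$, which is impossible. As $P\circ\pi_m$ is of finite type, the proof is complete.
\end{proof}

\section{Coincidence for polynomials but not for bilinear forms}\label{construction}

We can now state the main result.

\begin{theorem}\label{main}
Over either scalar field, there is a reflexive Banach space $X$ with a $1$-unconditional FDD such that:
\begin{enumerate}
\item $X$ is a $\Po$-space, and $\Po(^dX)=\Po_{app}(^dX)$ for every $d$;
\item some continuous antisymmetric bilinear form on $X$ is not weakly sequentially continuous;
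\item $\Li(^2X)$ contains an isomorphic copy of $\ell_\infty$.
\end{enumerate}
\end{theorem}

The plan is the following. Inside a subspace on which the bilinear form vanishes, long sums of blocks can be added to the unit ball, and this makes polynomials small on those blocks. We move a general block into one of finitely many such subspaces by a random walk with small steps. Only the second order term of a polynomial can detect the walk. That term is a trace, and we shift it along a chain of spaces to a place where antisymmetry allows us to make it small.

We first construct the chain. Let $G$ be the vector space with basis
\[
\{g_0\}\cup\{g_{l,i}:l\ge1,\ 1\le i\le2^l\},
\]
and let $H_l$ be the span of the $g_{l,i}$. Let $h$ be the symmetric bilinear form on $G$ which is diagonal in this basis and satisfies
\[
h(g_0,g_0)=1,\qquad h(g_{l,i},g_{l,i})=(-1)^l.
\]
The next lemma is a variant of Davie's argument \cite{Da}.

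\begin{lemma}\label{chain}
There are an integer $l_*$ and, for each $l\ge l_*$, a basis $(\xi_{l,s})_{1\le s\le3\cdot2^l}$ of $H_l\oplus H_{l+1}$ such that
\begin{equation}\label{telescope}
\frac1{3\cdot2^l}\sum_s\xi_{l,s}\otimes\xi_{l,s}=\frac1{2^l}\sum_ig_{l,i}\otimes g_{l,i}+\frac1{2^{l+1}}\sum_ig_{l+1,i}\otimes g_{l+1,i}
\end{equation}
and, for $l'\in\{l,l+1\}$ and all $s,s',i$,
\begin{equation}\label{incoherent}
|h(\xi_{l,s},\xi_{l',s'})|\le2^{-l/3},\qquad|h(\xi_{l,s},g_{l',i})|\le2^{-l/3}.
\end{equation}
\end{lemma}

\begin{proof}
It is enough to work over $\mathbb R$. Give $G$ the Euclidean structure in which its basis is orthonormal. Independently for each $l$, let $(o_{l,s})_s$ be a Haar distributed orthonormal basis of $H_l\oplus H_{l+1}$. Obtain $\xi_{l,s}$ from $o_{l,s}$ by multiplying its $H_l$ component by $\sqrt3$ and its $H_{l+1}$ component by $\sqrt{3/2}$. Then \eqref{telescope} always holds.

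The quantity $h(\xi_{l,s},\xi_{l,s})$ is a $6$-Lipschitz function of the uniformly distributed unit vector $o_{l,s}$. Its mean is $(-1)^l(3\cdot\frac13-\frac32\cdot\frac23)=0$. Every other quantity in \eqref{incoherent} becomes, after conditioning on its second argument, a linear function of $o_{l,s}$ of norm at most $3$. Under this conditioning $o_{l,s}$ is uniformly distributed on the unit sphere of a space of dimension at least $3\cdot2^l-1$.

By L\'evy's concentration inequality \cite{Led}, each condition in \eqref{incoherent} fails with probability at most $C\exp(-c\,2^{l/3})$, where $C,c>0$ are absolute constants. There are at most $36\cdot4^l$ conditions at level $l$. By the Borel--Cantelli lemma, almost surely they all hold for all large $l$.
\end{proof}

Next we describe the bilinear form. Let $\W_0=\K^2$, with its unit vector basis and with $\omega$ the determinant. Define $\W_k=\W_{k-1}\otimes G$ and
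\[
\omega(w\otimes g,w'\otimes g')=\omega(w,w')\,h(g,g').
\]
We identify $w\in\W_{k-1}$ with $w\otimes g_0\in\W_k$ and put $\W=\bigcup_k\W_k$. Then $\omega$ is an antisymmetric form on $\W$. The tensor products of basis vectors form a countable basis of $\W$. Each basis vector is $\omega$-orthogonal to all basis vectors but one, and with that one the value of $\omega$ is $\pm1$.

Let $c_{00}(\W)$ be the space of finitely supported sequences in $\W$. We write $w^{(n)}$ for the sequence with $w$ in position $n$ and zeros elsewhere. The norms $\|x\|_1$ and $\|x\|_\infty$ refer to the coordinates of $x$ in the basis $(w^{(n)})$, where $w$ runs through the basis of $\W$. Set
\[
\langle x,x'\rangle=\sum_n|\omega(x(n),x'(n))|,\qquad\langle B,B'\rangle=\sup_{x\in B,\ x'\in B'}\langle x,x'\rangle.
\]
The first expression is symmetric and is a seminorm in each variable. Hence the second does not change when we take absolutely convex hulls. We have
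\begin{equation}\label{rules}
\langle x,x'\rangle\le\|x\|_1\|x'\|_\infty,\qquad\langle z\otimes g,z'\otimes g'\rangle=\langle z,z'\rangle\,|h(g,g')|,
\end{equation}
where $z,z'\in c_{00}(\W_{k-1})$ and $z\otimes g=(z(n)\otimes g)_n\in c_{00}(\W_k)$. Two sets are called \emph{orthogonal} if $\langle B,B'\rangle=0$.

Fix finite dimensional spaces $\W_0=F_1\subset F_2\subset\cdots$, spanned by basis vectors, with $F_k\subset\W_{k-1}$ and $\bigcup_kF_k=\W$. Put
\[
K_k(m)=\{z\in c_{00}(F_k):\|z\|_1\le1,\ z(n)=0\text{ for }n<m\},\qquad K_k=K_k(k).
\]

The generating system is defined in steps $k=1,2,\dots$. Step $k$ produces countably many subsets of $c_{00}(\W_k)$, each bounded for $\|\cdot\|_1$. Whenever we discuss step $k$, the symbol $\otimes$ refers to $\W_k=\W_{k-1}\otimes G$, and we omit $k$ from the parameters.

\medskip\noindent\textbf{The constants.}
Only finitely many sets from the earlier steps fail to be orthogonal to $c_{00}(F_k)$. Indeed, each step will produce finitely many sets $S$ and $D_c$, together with sets $C_l$ and $T_l$ whose last tensor factor lies in $H_l\oplus H_{l+1}$. The latter are orthogonal to $c_{00}(F_k)$ for large $l$, since $F_k$ involves finitely many basis vectors. Let $M$ be the sum of the numbers $\sup_{x\in B}\|x\|_1$ over the finitely many exceptional sets $B$.

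Choose $\eta>0$, then an integer $p\ge1$ and an odd integer $l_0\ge l_*$, so that, with $\sigma=\sum_{l\ge l_0}2^{-l/16}$,
\begin{equation}\label{choice1}
\eta(M+2)\le2^{-k},\qquad\sigma\le2^{-k},\qquad\Big(\frac2\eta\Big)^k\Big(3\sigma+\frac1p\Big)\le\frac1k.
\end{equation}

\medskip\noindent\textbf{The walk.}
For $1\le u\le p$ let $l(u)=l_0+2u-2$. Take independent random variables $\varepsilon_u$, uniform on $\{-1,1\}$, and $i_u$, uniform on $\{1,\dots,2^{l(u)}\}$. Define
\[
v_0=g_0,\qquad v_u=v_{u-1}+p^{-1/2}\varepsilon_u\,g_{l(u),i_u}.
\]
Let $\G$ be the finite set formed by all possible values of $v_0,\dots,v_p$ and all the vectors $g_{l(u),i}$. Let $v^1,\dots,v^q$ be the possible values of $v_p$. Since the levels $l(u)$ are distinct and odd,
\begin{equation}\label{isotropic}
|h(g,g')|\le2\quad(g,g'\in\G),\qquad h(v^c,v^c)=0\quad(1\le c\le q).
\end{equation}
Choose successively $\delta_1,N_1,\dots,\delta_q,N_q$, with $\delta_c>0$ and $N_c$ an integer, so that
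\begin{equation}\label{choice2}
\delta_c\Big(M+2+2\sum_{c'<c}N_{c'}\Big)\le2^{-k-c},\qquad N_c\ge k\,\delta_c^{-k}.
\end{equation}

\medskip\noindent\textbf{The labels.}
Let $\mathcal A$ be the finite set of all sums $w+w'$ of two basis vectors of $F_k$, not necessarily distinct. Fix a bijection $l\mapsto(n_l,w_l)$ from $\{l:l\ge l_0+2p\}$ onto $\{n:n\ge k\}\times\mathcal A$ such that $n_l$ is nondecreasing. For $l_0\le l<l_0+2p$ put $n_l=k$.

\medskip\noindent\textbf{The sets.}
Step $k$ contributes the absolutely convex hulls of the following sets, and we denote the hulls by the same letters:
\begin{align*}
S&=\{\eta\,z\otimes g:z\in K_k,\ g\in\G\};\\
D_c&=\{z\otimes v^c:z\in N_c\delta_cK_k,\ \|z\|_\infty\le\delta_c\},&&1\le c\le q;\\
C_l&=\{2^{l/8}z\otimes\xi_{l,s}:z\in K_k(n_l),\ s\le3\cdot2^l\},&&l\ge l_0;\\
T_l&=\{2^{l/8}w_l^{(n_l)}\otimes g_{l,i}:i\le2^l\}\\
&\qquad\cup\{2^{-l/16}z\otimes g_{l,i}:z\in K_k(n_l+1),\ i\le2^l\},&&l\ge l_0+2p.
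\end{align*}

Enumerate the sets from all the steps as $B_1,B_2,\dots$, and let $V$ be their span. Each $B_r$ is solid and is a $\|\cdot\|_1$-bounded subset of $c_{00}(F_j)$ for some $j$. Position $n$ is used only in the steps $k\le n$, and in each of them only by finitely many sets, because $n_l\to\infty$. Thus $V=\bigoplus_nX_n$ with $X_n$ finite dimensional, and $(B_r)$ is a generating system.

Let $X$ be the space it generates. Since $g_0\in\G$, we have $\eta K_k\subset S$, so each $K_k$ is bounded in $X$. Our first task is to see that the bilinear form is bounded.

\begin{lemma}\label{bounded}
There is a constant $C$ such that $\langle x,x'\rangle\le C\|x\|\|x'\|$ for all $x,x'\in V$.
\end{lemma}

\begin{proof}
In \eqref{norm} we have $\lambda_r\le\|(\lambda_r)\|_{\Ts}$, so it suffices to prove that $\sum_{r,r'}\langle B_r,B_{r'}\rangle<\infty$. Fix $k$. We estimate the sum over the unordered pairs in which one set comes from step $k$ and the other from a step not later than $k$. We use \eqref{rules} throughout.

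The earlier sets lie in $c_{00}(\W_{k-1})\otimes g_0$. They are orthogonal to $C_l$ and $T_l$. Their total contribution is at most $\eta M$ against $S$ and at most $\delta_cM$ against $D_c$. By \eqref{isotropic},
\begin{gather*}
\langle S,S\rangle\le2\eta,\qquad\langle S,D_c\rangle\le2\delta_c,\qquad\langle D_c,D_c\rangle=0,\\
\langle D_{c'},D_c\rangle\le2N_{c'}\delta_c\quad(c'<c).
\end{gather*}
By \eqref{choice1} and \eqref{choice2}, all these terms add up to at most $2\cdot2^{-k}$.

The set $T_l$ is orthogonal to $S$, to each $D_c$, and to $T_{l'}$ for $l'\ne l$. Its generators of the first kind are orthogonal to one another, because $\omega(w_l,w_l)=0$. They are also orthogonal to those of the second kind, because the supports are disjoint. Hence $\langle T_l,T_l\rangle\le2^{-l/8}$.

It remains to consider $C_l$. It is orthogonal to $C_{l'}$ if $|l-l'|\ge2$, and to $T_{l'}$ if $l'\notin\{l,l+1\}$. For $l'\in\{l,l+1\}$, \eqref{incoherent} shows that $\langle C_l,C_{l'}\rangle$ and $\langle C_l,T_{l'}\rangle$ are at most
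\[
2^{l/8}\cdot2\cdot2^{(l+1)/8}\cdot2^{-l/3}\le4\cdot2^{-l/12}.
\]
An element of $\G$ has at most one nonzero coordinate in $H_l\oplus H_{l+1}$, of modulus at most one. So $\langle C_l,S\rangle\le2^{-l/12}$ and $\langle C_l,D_c\rangle\le\delta_c2^{-l/12}$. As $\sum_c\delta_c\le1$, the terms involving some $C_l$ or $T_l$ add up to at most $19\sigma\le19\cdot2^{-k}$.

Step $k$ therefore contributes at most $21\cdot2^{-k}$.
\end{proof}

The next lemma is the point where symmetric and antisymmetric forms part ways.

\begin{lemma}\label{trace}
Consider step $k$, and let $\beta$ be a symmetric bilinear form on $X$ with $\|\beta\|\le1$. For $z\in K_k$ and $1\le u\le p$,
\[
\Big|2^{-l(u)}\sum_i\beta\big(z\otimes g_{l(u),i},\,z\otimes g_{l(u),i}\big)\Big|\le3\sigma.
\]
\end{lemma}

\begin{proof}
Let $l\ge l_0$, and let $z,z'\in c_{00}(F_k)$ be supported in $[n_l,\infty)$. By the definition of $C_l$, the spaces $z\otimes(H_l\oplus H_{l+1})$ and $z'\otimes(H_l\oplus H_{l+1})$ lie in $V$. Put
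\[
\Phi_l(z,z')=2^{-l}\sum_i\beta(z\otimes g_{l,i},z'\otimes g_{l,i}).
\]
This is a symmetric bilinear form in $(z,z')$. Since $\|z\otimes\xi_{l,s}\|\le2^{-l/8}\|z\|_1$, identity \eqref{telescope} gives
\[
|\Phi_l(z,z')+\Phi_{l+1}(z,z')|\le2^{-l/4}\|z\|_1\|z'\|_1.
\]
Now fix $l=l(u)$. If $L\ge l_0+2p$ and $z,z'$ are supported in $[n_L,\infty)$, then we can iterate, because the labels $n_j$ are nondecreasing. We get
\begin{equation}\label{moved}
|\Phi_l(z,z')|\le|\Phi_L(z,z')|+\|z\|_1\|z'\|_1\sum_{j=l}^{L-1}2^{-j/4}.
\end{equation}

By bilinearity and symmetry, it is enough to prove that $|\Phi_l(b,b')|\le3\sigma$ for $b=w^{(m)}$ and $b'=(w')^{(n)}$, where $w,w'$ are basis vectors of $F_k$ and $k\le m\le n$.

Suppose that $m<n$. Take $L$ with $(n_L,w_L)=(m,2w)$. The definition of $T_L$ gives
\[
\|b\otimes g_{L,i}\|\le2^{-L/8},\qquad\|b'\otimes g_{L,i}\|\le2^{L/16}.
\]
Thus $|\Phi_L(b,b')|\le2^{-L/16}$, and \eqref{moved} yields $|\Phi_l(b,b')|\le\sigma$.

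Suppose that $m=n$. Take $L$ with $(n_L,w_L)=(m,w+w')$ and put $z=b+b'$. Then $\|z\otimes g_{L,i}\|\le2^{-L/8}$ and $\|z\|_1=2$, so \eqref{moved} yields $|\Phi_l(z,z)|\le4\sigma$. The particular case $w=w'$ shows that $|\Phi_l(b,b)|\le\sigma$, and likewise $|\Phi_l(b',b')|\le\sigma$. Since $\Phi_l$ is symmetric,
\[
2|\Phi_l(b,b')|\le|\Phi_l(z,z)|+|\Phi_l(b,b)|+|\Phi_l(b',b')|\le6\sigma.\qedhere
\]
\end{proof}

We can now treat all degrees at once.

\begin{proposition}\label{null}
For every $k_0$, each block sequence in $K_{k_0}$ is polynomially null in $X$.
\end{proposition}

\begin{proof}
Let $(z_i)$ be such a sequence, and let $P\in\Po(^dX)$ with $\|\check P\|\le1$. Fix $k\ge\max\{d,k_0\}$ and consider step $k$. After discarding finitely many terms, we have $z_i\in K_k$ for all $i$.

We first compare $P(z)$ with the mean of $P(z\otimes v_p)$, for $z\in K_k$. Fix $u$, condition on $v_{u-1}$, and write $x=z\otimes v_{u-1}$ and $f=z\otimes g_{l(u),i_u}$. By the definition of $S$, both vectors have norm at most $1/\eta$. The odd powers of $\varepsilon_u$ have mean zero, so
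\[
\Ex P(x+p^{-1/2}\varepsilon_uf)-P(x)=\sum_{\substack{2\le j\le d\\ j\text{ even}}}\binom dj\,p^{-j/2}\,\Ex\check P(x^{d-j},f^j).
\]
For $j=2$, apply Lemma~\ref{trace} to the symmetric form $\check P(x^{d-2},\cdot,\cdot)$, whose norm is at most $\eta^{-k}$. This gives $|\Ex\check P(x^{d-2},f^2)|\le3\sigma\eta^{-k}$. For $j\ge4$ we use $p^{-j/2}\le p^{-2}$ and $|\check P(x^{d-j},f^j)|\le\eta^{-k}$. Adding over $u=1,\dots,p$ and using \eqref{choice1}, we obtain
\begin{equation}\label{walk}
|P(z)-\Ex P(z\otimes v_p)|\le\Big(\frac2\eta\Big)^k\Big(3\sigma+\frac1p\Big)\le\frac1k\qquad(z\in K_k).
\end{equation}

Now fix $c$ and a set $A$ of $N_c$ indices. The $z_i$ have disjoint supports, so $\delta_c\sum_{i\in A}\alpha_iz_i\otimes v^c\in D_c$ whenever $|\alpha_i|\le1$. By Lemma~\ref{diagonal} and \eqref{choice2},
\[
\sum_{i\in A}|P(z_i\otimes v^c)|\le\delta_c^{-d}\le\frac{N_c}k.
\]
Hence $|P(z_i\otimes v^c)|>1/k$ for fewer than $N_c$ indices $i$. There are finitely many values of $c$, so \eqref{walk} gives $\limsup_i|P(z_i)|\le2/k$. This holds for all large $k$, and the result follows.
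\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
We check the hypotheses of Theorem~\ref{transfer}. Given $R$, there are $k$ and $\lambda$ such that $B_1+\dots+B_R\subset c_{00}(F_k)$ and $\|x\|_1\le\lambda$ on this set. Any block sequence in it lies eventually in $\lambda K_k$, and is polynomially null by Proposition~\ref{null}.

The same proposition shows that $w^{(n)}\to0$ weakly for each basis vector $w$ of $F_k$. The set $K_k$ is the absolutely convex hull of the vectors $w^{(n)}$ with $n\ge k$, so it is relatively weakly compact by Krein's theorem. For $r\le R$, the set $B_r$ is contained in the sum of $\lambda K_k$ and a bounded subset of $X_1+\dots+X_{k-1}$. Hence $B_r$ is relatively weakly compact too. By Theorem~\ref{transfer}, $X$ is reflexive and (1) holds.

For $\theta\in\ell_\infty$ define
\[
a_\theta(x,x')=\sum_n\theta_n\,\omega(x(n),x'(n))\qquad(x,x'\in V).
\]
By Lemma~\ref{bounded}, $a_\theta$ extends to an antisymmetric form on $X$ with $\|a_\theta\|\le C\|\theta\|_\infty$. Let $e,e'$ be the unit vectors of $\W_0$, and put $x_n=e^{(n)}$ and $x_n'=(e')^{(n)}$. These are block sequences in $K_1$, so they are bounded and weakly null, and
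\begin{equation}\label{witness}
a_\theta(x_n,x_n')=\theta_n.
\end{equation}
Therefore $\theta\mapsto a_\theta$ is an isomorphic embedding, which proves (3). Taking $\theta=(1,1,\dots)$ proves (2).
\end{proof}

\section{Applications and examples}\label{appl}

In this section $X$ is the space of Theorem~\ref{main}. We start with reflexivity. Recall that a space $E$ is \emph{polynomially reflexive} if $\Po(^dE)$ is reflexive for every $d$ \cite{Fa}.

\begin{corollary}\label{reflexive}
The following statements hold.
\begin{enumerate}
\item All the symmetric projective tensor powers of $X$ are reflexive, and $\Po(^dX)$ is separable and reflexive for every $d$.
\item For every $d\ge2$, the spaces $\Li(^dX)$ and $\Po(^d(X\times X))$ contain $\ell_\infty$.
\item $X\widetilde\otimes_\pi X$ contains a complemented copy of $\ell_1$.
\end{enumerate}
In particular, $X$ is a polynomially reflexive $\Po$-space, and $X\times X$ is neither polynomially reflexive nor a $\Po$-space.
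\end{corollary}

\begin{proof}
The unit ball of $X$ is weakly sequentially compact and $X$ is a $\Po$-space. Hence $\{x\otimes\dots\otimes x:\|x\|\le1\}$ is weakly compact in the $d$-th symmetric projective tensor power. Its closed absolutely convex hull is the unit ball, so that power is reflexive. It is separable, and its dual is $\Po(^dX)$. This proves (1).

Multiplication by a fixed product of functionals embeds $\Li(^2X)$ in $\Li(^dX)$. Each bilinear form on $X$ is a $2$-homogeneous polynomial on $X\times X$, with an equivalent norm. Moreover, $\Po(^2E)$ embeds in $\Po(^dE)$ for every $E$ \cite{AS}. This proves (2).

The dual of $X\widetilde\otimes_\pi X$ contains $c_0$, so (3) follows from the Bessaga--Pe{\l}czy\'nski theorem. Finally, \eqref{witness} exhibits a polynomial on $X\times X$ which is not weakly sequentially continuous.
\end{proof}

For complex $E$, let $\mathcal H_b(E)$ be the Fr\'echet algebra of entire functions which are bounded on bounded sets.

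\begin{corollary}
Let $\K=\mathbb C$. Every continuous character of $\mathcal H_b(X)$ is the evaluation at a point of $X$. The corresponding statement for $X\times X$ is false.
\end{corollary}

\begin{proof}
The restriction of a continuous character to $X'$ is given by a point of $X''=X$. The character agrees with evaluation at this point on the algebra generated by $X'$ and the constants, which is dense by Theorem~\ref{main}.

On $X\times X$, consider the limit of the evaluations at $(x_n,x_n')$ along a free ultrafilter. It is a continuous character which vanishes on all linear functionals. By \eqref{witness}, it takes the value $1$ on a $2$-homogeneous polynomial, so it is not an evaluation.
\end{proof}

As in \cite{GV}, coincidence with the minimal kernel also produces monomial bases.

\begin{corollary}
There is a reflexive $\Po$-space $Y$ with a Schauder basis such that, for every $d$, the monomials in the square ordering form a basis of $\Po(^dY)$, while $\Li(^2Y)$ is not separable.
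\end{corollary}

\begin{proof}
By Pe{\l}czy\'nski's construction \cite{Pe}, there are finite dimensional spaces $Y_n$ such that the spaces $X_n\oplus_\infty Y_n$ have bases with uniformly bounded constants. Let
\[
Y=X\oplus_\infty\Big(\bigoplus_nY_n\Big)_{\Ts}.
\]
This space is reflexive and has the FDD $(X_n\oplus_\infty Y_n)$, so it has a Schauder basis. Since $X$ is complemented in $Y$, the space $\Li(^2Y)$ contains $\ell_\infty$.

A bounded block sequence of this FDD has the form $(y_i+t_i)$, where $(y_i)$ is polynomially null in $X$ and $(t_i)$ is a bounded block sequence of the second summand. By \eqref{tsirelson} and Lemma~\ref{tails}, it is polynomially null. The last two paragraphs of the proof of Theorem~\ref{transfer} now show that $Y$ is a $\Po$-space and that $\Po(^dY)=\Po_{app}(^dY)$.

The latter space is the $d$-th symmetric injective tensor power of $Y'$. The coordinate functionals form a basis of $Y'$, so the monomials in the square ordering form a basis of this power, by the theorem of Grecu and Ryan \cite{GR}.
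\end{proof}

Finally, the unconditional FDD in Theorem~\ref{main} cannot be improved to an unconditional basis. The argument is elementary and we claim no novelty for it.

\begin{proposition}
A $\Po$-space with an unconditional basis is an $\Mu$-space.
\end{proposition}

\begin{proof}
Expanding around the weak limits, we only need to show that $A(x_i^1,\dots,x_i^d)\to0$ for every $d$, every continuous $d$-linear form $A$, and all weakly null sequences $(x_i^1),\dots,(x_i^d)$. After passing to a subsequence and perturbing, we may assume that $x_i^1,\dots,x_i^d$ are supported in a finite interval $I_i$, where $I_1<I_2<\cdots$.

Put $u_i=|x_i^1|+\dots+|x_i^d|$, with moduli taken coordinatewise. The intervals are disjoint, so there are bounded diagonal operators $U_j$ and $\Delta_j$ such that $U_jx_i^j=|x_i^j|$ and $\Delta_ju_i=x_i^j$ for all $i$. Hence $(u_i)$ is weakly null. The polynomial $P(x)=A(\Delta_1x,\dots,\Delta_dx)$ then gives $A(x_i^1,\dots,x_i^d)=P(u_i)\to0$.
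\end{proof}

\begin{thebibliography}{99}

\bibitem{AAD} R. Alencar, R. M. Aron and S. Dineen, \emph{A reflexive space of holomorphic functions in infinitely many variables}, Proc. Amer. Math. Soc. 90 (1984), 407--411.

\bibitem{AF} R. Alencar and K. Floret, \emph{Weak-strong continuity of multilinear mappings and the Pe{\l}czy\'nski--Pitt theorem}, J. Math. Anal. Appl. 206 (1997), 532--546.

\bibitem{AS} R. M. Aron and M. Schottenloher, \emph{Compact holomorphic mappings on Banach spaces and the approximation property}, J. Funct. Anal. 21 (1976), 7--30.

\bibitem{CG} D. Carando and D. Galicer, \emph{The symmetric Radon--Nikod\'ym property for tensor norms}, J. Math. Anal. Appl. 375 (2011), 553--565.

\bibitem{CS} P. G. Casazza and T. J. Shura, \emph{Tsirelson's space}, Lecture Notes in Math. 1363, Springer, 1989.

\bibitem{CGG} J. M. F. Castillo, R. Garc\'ia and R. Gonzalo, \emph{Banach spaces in which all multilinear forms are weakly sequentially continuous}, Studia Math. 136 (1999), 121--145.

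\bibitem{Da} A. M. Davie, \emph{The approximation problem for Banach spaces}, Bull. London Math. Soc. 5 (1973), 261--266.

\bibitem{DFJP} W. J. Davis, T. Figiel, W. B. Johnson and A. Pe{\l}czy\'nski, \emph{Factoring weakly compact operators}, J. Funct. Anal. 17 (1974), 311--327.

\bibitem{Dia} J. C. D\'iaz, \emph{On 2-homogeneous polynomials on some non-stable Banach and Fr\'echet spaces}, J. Math. Anal. Appl. 206 (1997), 322--331.

\bibitem{DD} J. C. D\'iaz and S. Dineen, \emph{Polynomials on stable spaces}, Ark. Mat. 36 (1998), 87--96.

\bibitem{Din} S. Dineen, \emph{Complex analysis on infinite dimensional spaces}, Springer, 1999.

\bibitem{En} P. Enflo, \emph{A counterexample to the approximation problem in Banach spaces}, Acta Math. 130 (1973), 309--317.

\bibitem{Fa} J. D. Farmer, \emph{Polynomial reflexivity in Banach spaces}, Israel J. Math. 87 (1994), 257--273.

\bibitem{Fl} K. Floret, \emph{Minimal ideals of $n$-homogeneous polynomials on Banach spaces}, Results Math. 39 (2001), 201--217.

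\bibitem{GV} D. Galicer and R. Villafa\~ne, \emph{Coincidence of extendible vector-valued ideals with their minimal kernel}, J. Math. Anal. Appl. 421 (2015), 1743--1766.

\bibitem{GR} B. C. Grecu and R. A. Ryan, \emph{Schauder bases for symmetric tensor products}, Publ. Res. Inst. Math. Sci. 41 (2005), 459--469.

\bibitem{Led} M. Ledoux, \emph{The concentration of measure phenomenon}, Math. Surveys Monogr. 89, Amer. Math. Soc., 2001.

\bibitem{Leu} D. H. Leung, \emph{Some remarks on regular Banach spaces}, Glasgow Math. J. 38 (1996), 243--248.

\bibitem{Lew} D. R. Lewis, \emph{Duals of tensor products}, in: Banach spaces of analytic functions, Lecture Notes in Math. 604, Springer, 1977, 57--66.

\bibitem{Pe} A. Pe{\l}czy\'nski, \emph{Any separable Banach space with the bounded approximation property is a complemented subspace of a Banach space with a basis}, Studia Math. 40 (1971), 239--243.

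\bibitem{Ts} B. S. Tsirelson, \emph{Not every Banach space contains an imbedding of $\ell_p$ or $c_0$}, Funct. Anal. Appl. 8 (1974), 138--141.

\bibitem{Za} I. Zalduendo, \emph{An estimate for multilinear forms on $\ell^p$ spaces}, Proc. Roy. Irish Acad. Sect. A 93 (1993), 137--142.

\end{thebibliography}

\end{document}
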